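# A short proof of the main theorem of combinatorial Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva, Robbin and Salamon proved that counting immersed lunes between two curves on a surface defines a chain complex, that its homology is an isotopy invariant, and that the complex coincides with Floer's. We give a short proof of all three statements. Invariance follows from a rank computation for one fixed pair of curves, so we never study how lunes change under an isotopy. The comparison with Floer's complex follows from an integrating factor that diagonalises the linearised Cauchy–Riemann operator.

## 1. Introduction

Let Σ be a connected oriented surface without boundary, not necessarily compact. Let α, β ⊂ Σ be transverse, noncontractible embedded circles that are not isotopic, with either orientation.

Put 𝔻 = {z ∈ ℂ : |z| ≤ 1, Im z ≥ 0}. A **lune** from x to y is an orientation-preserving immersion u: 𝔻 → Σ that maps the diameter into α and the semicircle into β, with u(−1) = x and u(1) = y. Lunes are counted up to reparametrisation. Let CF(α,β) be the ℤ/2-vector space with basis α∩β, and set

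$$\partial x=\sum_y \#\{\text{lunes from }x\text{ to }y\}\cdot y .$$

For the analytic complex, fix a complex structure J inducing the orientation of Σ. Put 𝕊 = {z = s+it : 0 ≤ t ≤ 1}. Adding the two ends s = ±∞ compactifies 𝕊 to a closed disc. A **strip** from x to y is a holomorphic map v: 𝕊 → Σ of finite energy, smooth up to the boundary, such that

- v(ℝ) ⊂ α and v(ℝ+i) ⊂ β;
- v extends continuously to the ends, with v(−∞) = x and v(+∞) = y.

Its linearised operator is $D_v\xi=\nabla_s\xi+J\nabla_t\xi$. It maps $W^{1,2}$ sections of $v^*T\Sigma$ that are tangent to α and β along the boundary to $L^2$ sections.

Choose an oriented trivialisation of $v^*T\Sigma$ over the compactified strip. Write the tangent lines of α and β along the boundary as $e^{i\theta_0(s)}\mathbb R$ and $e^{i\theta_1(s)}\mathbb R$, with θ₀ and θ₁ continuous. By transversality, the limits $\varphi_\pm=\lim_{s\to\pm\infty}(\theta_1-\theta_0)$ are not multiples of π. The Viterbo–Maslov index, which does not depend on these choices, is

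$$\mu(v)=\lfloor \varphi_-/\pi\rfloor-\lfloor \varphi_+/\pi\rfloor. \tag{1}$$

Floer's differential [F] counts strips of index one up to translation.

**Theorem** (de Silva–Robbin–Salamon [SRS, Theorems 9.1–9.3]).

**(A)** *There are finitely many lunes, and ∂² = 0.*

**(B)** *The homology HF(α,β) = ker ∂ / im ∂ is an isotopy invariant: if α′, β′ are transverse and isotopic to α, β respectively, then HF(α′,β′) ≅ HF(α,β).*

**(C)** *For every J and every strip v, the operator $D_v$ is surjective, with kernel of dimension μ(v). Strips of index one from x to y, up to translation, are in bijection with lunes from x to y. Hence the combinatorial complex equals Floer's complex.*

### Previous proofs

The combinatorial theory goes back to de Silva [dS]. The proof in [SRS] first develops a trace formula for the Maslov index and a characterisation of lunes by winding numbers. The best arguments I know for the individual parts are these.

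- **Part (A).** Abouzaid [A, Lemma 2.11] gives a short, direct version of the argument that cuts a disc with one concave corner in two ways.
- **Part (B).** One method breaks the isotopy into finger moves, determines how each move changes the lune counts, and applies Gaussian elimination. See [SRS, §11 and Appendix C], and Azam–Blanchet [AB, §2], who follow Bouchair. Another method builds quasi-isomorphisms by counting triangles and using the $A_\infty$ relations. See [A, §4], [AB, §4] and Hedden–Herald–Kirk [HHK, §4].
- **Part (C).** The proof in [SRS, §12] uses leading-order asymptotic expansions at the ends, the theorem that spectral flow equals Maslov index, positivity of zeros, and the adjoint operator. Polygons are treated by Seidel [S, §13] and in the appendix of [AB].

### What is new

The theorem is known. The contribution is a simpler proof, based on two arguments that to my knowledge have not been used for it before.

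1. **A direct computation of the homology (Lemma 4).** For two lines in the plane with n crossings, the embedded lunes on one side of one line already force rank ∂ ≥ ⌊n/2⌋. So the homology has dimension n mod 2. This replaces finger moves, Gaussian elimination and triangle products.
2. **An explicit diagonalisation of $D_v$ (Lemma 5).** One computation gives surjectivity, the index, and a formula for the derivative of a strip of index one. The formula shows that the strip is a lune. None of the four analytic tools listed above is needed.

The ingredients have precedents. Filtering a Floer complex by a well-chosen distribution of area is familiar in Heegaard Floer theory; see Rasmussen [R, Lemma 7.6]. The classes in §2 are Nielsen classes. The integrating factor is the classical one for the scalar Riemann–Hilbert problem [G]. For ∂² = 0 we keep the cutting argument of [SRS] and [A], and prove it in full.

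No result of [SRS] is used. Besides textbook surface topology and analysis, we use the following.

- **Baer–Epstein** [E, Theorem 2.1]. Freely homotopic noncontractible embedded circles in an orientable surface are isotopic.
- **Uniformisation and the Riemann mapping theorem.** A conformal map from the disc onto a Jordan domain extends to a homeomorphism of the closures, and the extension is smooth along smooth boundary arcs [P, Chapters 2–3].
- **Exponential decay** [RS, Theorem A]. All derivatives of a strip decay exponentially as s → ±∞. This belongs to the standard setup of Floer theory and is used only for (C).

## 2. Reduction to two lines

The universal cover P of Σ is a plane. Let Γ be the deck group. A *lift* of α or β is a component of its preimage in P. Each lift is a properly embedded line. Its stabiliser in Γ is infinite cyclic, generated by an element representing the curve.

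**Lemma 1.** *If a and b are lifts of α and β, then a∩b projects injectively to α∩β. In particular, a∩b is finite.*

*Proof.* Distinct lifts of one curve are disjoint. So if the lemma fails, some g ≠ 1 in Γ preserves both a and b.

Let q generate the stabiliser of b. Since g is a power of q, the map q acts with finite order on the cylinder P/⟨g⟩. It preserves orientation and acts trivially on the fundamental group, so it preserves each end. The essential circle a/⟨g⟩ is equal to or disjoint from its image under q. If they were disjoint, q would map one side of this circle properly into itself, which is impossible for a map of finite order. Hence qa = a.

By symmetry, a and b have the same stabiliser. Thus α and β are freely homotopic up to orientation, and therefore isotopic. This contradicts the hypothesis. ∎

Call a Γ-orbit of pairs of lifts (a,b) a **class**. A point x ∈ α∩β has a well-defined class, given by the pair of lifts through any preimage of x. By Lemma 1, the points in the class of (a,b) correspond bijectively to a∩b.

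Once a preimage of x is chosen, every lune or strip starting at x lifts uniquely to P, with boundary on the corresponding pair (a,b). Conversely, lunes and strips in P project to Σ. Therefore

$$(CF(\alpha,\beta),\partial)=\bigoplus_{\text{classes }[(a,b)]}(CF(a,b),\partial). \tag{2}$$

## 3. Two lines in the plane

In this section a and b are properly embedded lines in an oriented plane P, meeting transversally in finitely many points.

It is convenient to describe lunes without parametrisations. A **bigon** is a continuous map u: X → P, where X is a closed topological disc with two marked boundary points called *corners*. We require that u map a neighbourhood of each p ∈ X homeomorphically onto a neighbourhood of u(p) in

- P, if p is an interior point;
- a closed side of a or of b, if p is a boundary point other than a corner;
- a union of one or three closed quadrants at u(p) ∈ a∩b, if p is a corner. The corner is then called *convex* or *concave*, respectively.

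Bigons are counted up to homeomorphism of X. Pulling back by u orients X and gives it a smooth structure. Every smooth disc with two convex corners is diffeomorphic to 𝔻, and a homeomorphism relating two lunes is automatically a diffeomorphism. So lunes are exactly the bigons with two convex corners. A **heart** is a bigon with one convex and one concave corner.

The corners divide ∂X into an a-side and a b-side. A locally injective path in a line is injective, so each side maps bijectively onto a segment. The bigon goes *from x to y* if its a-side, with the boundary orientation, runs from x to y. Its boundary loop is then determined by x and y.

We use two standard facts about lunes. First, a point off the boundary loop has as many preimages as the winding number of the loop around it.

Second, let ω be any smooth 2-form on P. Write ω = dλ, $\lambda|_a=df_a$ and $\lambda|_b=df_b$, and put $A_\omega=f_b-f_a$ on a∩b. Stokes' theorem gives, for every lune u from x to y,

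$$\int u^*\omega=A_\omega(x)-A_\omega(y). \tag{3}$$

**Lemma 2.** *There are finitely many lunes from x to y.*

*Proof.* Triangulate P with a∪b as a subcomplex. A lune is a finite covering over each open simplex, so the triangulation lifts to its domain. The number of triangles over a given triangle of P is a winding number that depends only on x and y. Thus every lune from x to y is assembled from the same finite collection of triangles, by gluing pairs of edges that lie over the same edge of P. There are finitely many ways to do this. ∎

**Lemma 3.** *∂² = 0 on CF(a,b).*

*Proof.* Fix x and z. We must show that there is an even number of pairs (u,w), where u is a lune from x to some y and w is a lune from y to z. If there is such a pair, then x ≠ z, by (3) for an area form.

Going counterclockwise around y, the quadrant of u runs from b to a, and the quadrant of w runs from a to b. So the two quadrants share exactly one ray. Say that the pair has *type a* or *type b* according to the line containing this ray. We show that the pairs of type a are in bijection with the hearts from x to z.

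*Gluing.* In a pair of type a, both a-sides extend from y along the shared ray, and the lunes are attached to them on opposite sides of a. Since x ≠ z, one a-side is strictly shorter. Glue the two domains along that shorter segment. At y the two quadrants merge into a side of b, so the corner disappears. At the other end of the seam, a quadrant joins a side of a and forms a concave corner. The remaining corner is still convex. The result is a heart from x to z.

*Cutting.* In a heart, the preimage of a is a compact 1-manifold. It contains no circle, because it immerses in a line. Its component containing the a-side starts at the convex corner and passes through the concave corner into the interior. By the local models, it ends at a point of the b-side other than a corner. Let y be the image of that point.

Cut along this prolongation of the a-side. Each of the two pieces has exactly two corners, both convex. The cut subdivides the b-side at y, so the pieces are lunes from x to y and from y to z. They form a pair of type a.

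Gluing and cutting are inverse to each other. The same argument, with a and b exchanged, applies to pairs of type b. So the number of pairs is twice the number of hearts. ∎

Lemmas 2 and 3, together with (2), prove **(A)**.

**Lemma 4.** *Let n = |a∩b|. Then HF(a,b) has dimension 0 if n is even and dimension 1 if n is odd.*

*Proof.* Each of the two ends of b eventually stays on one side of a. Choose a closed side H of a that contains at most one of them. Then b∩H consists of at most one ray and some disjoint compact arcs with both endpoints on a. Call these arcs *arches*. Every point of a∩b is an endpoint of exactly one component of b∩H, so there are ⌊n/2⌋ arches.

The lunes contained in H correspond bijectively to the arches. Indeed, the b-side of such a lune is an arch. Conversely, an arch and the segment of a between its endpoints form a Jordan curve, which bounds an embedded lune in H. Any lune with this boundary covers the inside once and misses the outside, by winding numbers. It is therefore that embedded lune.

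Choose a smooth 2-form ω ≥ 0 that vanishes exactly on H. By (3), a lune from x to y satisfies $A_\omega(x)\ge A_\omega(y)$, with equality exactly when it lies in H.

Group the generators by the value of $A_\omega$. The matrix of ∂ is then block triangular. Its diagonal blocks have one nonzero entry for each arch, and these entries lie in distinct rows and columns. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Hence rank ∂ ≥ ⌊n/2⌋, and

$$0\le \dim HF(a,b)=n-2\operatorname{rank}\partial\le 1 .$$

The middle expression has the parity of n. ∎

## 4. Isotopy invariance

By (2) and Lemma 4,

$$\dim HF(\alpha,\beta)=\#\{\text{classes containing an odd number of points of }\alpha\cap\beta\}. \tag{4}$$

Let $\alpha_\tau,\beta_\tau:S^1\to\Sigma$, for 0 ≤ τ ≤ 1, be isotopies from α, β to α′, β′. After a small perturbation fixed at τ = 0 and τ = 1, the set

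$$Z=\{(p,q,\tau)\in S^1\times S^1\times[0,1]:\ \alpha_\tau(p)=\beta_\tau(q)\}$$

is a compact 1-manifold with boundary (α∩β) ⊔ (α′∩β′).

Lifting the isotopies identifies the lifts of $\alpha_\tau,\beta_\tau$ with those of α, β, equivariantly under Γ. So every point of Z has a class, and the class is locally constant on Z. The part of Z in any one class is a compact 1-manifold, so it has an even number of boundary points. Thus the number of intersection points in each class has the same parity at τ = 0 and τ = 1. By (4), this proves **(B)**. ∎

## 5. Holomorphic strips

By uniformisation, identify P with ℂ or the unit disc. By §2 it suffices to consider strips v: 𝕊 → P with boundary on a fixed pair of lifts a, b.

Now v is an ordinary holomorphic function. We define θ₀, θ₁ and $\varphi_\pm$ using the standard trivialisation of TP. In this trivialisation the Christoffel terms in $D_v$ cancel, because $v_s+iv_t=0$. So

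$$D_v=\partial_s+i\partial_t,\qquad\text{with boundary conditions}\quad \xi(s)\in e^{i\theta_0(s)}\mathbb R,\quad \xi(s+i)\in e^{i\theta_1(s)}\mathbb R .$$

### The integrating factor

Let θ be the bounded harmonic function on 𝕊 with boundary values θ₀ and θ₁. Explicitly,

$$\theta(\cdot,t)=K_t*\theta_0+K_{1-t}*\theta_1,\qquad K_t(s)=\frac{\sin\pi t}{2(\cosh\pi s-\cos\pi t)} .$$

The s-derivatives of θ are given by the same formula applied to the derivatives of θ₀ and θ₁, which decay exponentially. So they are continuous on 𝕊 and tend to 0 at both ends, uniformly in t.

Since $\theta_{tt}=-\theta_{ss}$, the function θ is smooth up to the boundary, and $\theta_{tt}\to0$ at both ends. The mean of $\theta_t$ over 0 ≤ t ≤ 1 is θ₁ − θ₀, so $\theta_t\to\varphi_\pm$. Let h be a holomorphic function with Im h = θ. Then

$$h'=\theta_t+i\theta_s\longrightarrow\varphi_\pm\qquad\text{as }s\to\pm\infty,\text{ uniformly in }t. \tag{5}$$

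**Lemma 5.** *The kernel of $D_v$ has the real basis*

$$e^{h(z)-k\pi z},\qquad k\in\mathbb Z,\quad \varphi_+<k\pi<\varphi_- . \tag{6}$$

*It has dimension μ(v), and $D_v$ is surjective.*

*Proof.* Put ρ(s) = Re h(s) for real s, and $m(s+it)=e^{h(s+it)-\rho(s)}$. Since h′ is bounded, m, 1/m and their first derivatives are bounded. Also arg m = θ. The substitution ξ = mG therefore preserves $W^{1,2}$ and $L^2$, and it turns the boundary conditions into the condition that G is real on ∂𝕊. Moreover

$$m^{-1}D_v(mG)=G_s+iG_t-\rho'(s)\,G .$$

Extend G to ℝ × (ℝ/2ℤ) by $G(s,-t)=\overline{G(s,t)}$ and expand in t:

$$G=\sum_{k\in\mathbb Z}c_k(s)e^{-ik\pi t},\qquad c_k\text{ real}.$$

The target space is described by $\sum\|c_k\|^2<\infty$, with norms in $L^2(\mathbb R)$. The domain, including its boundary condition, is described by $\sum\big(\|c_k'\|^2+(1+k^2)\|c_k\|^2\big)<\infty$. The operator becomes the direct sum of the scalar operators

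$$L_kc=c'+p_kc,\qquad p_k=k\pi-\rho',\qquad p_k(\pm\infty)=k\pi-\varphi_\pm\ne0 .$$

*Kernel.* The solutions of $L_kc=0$ are the multiples of $e^{\rho(s)-k\pi s}$. This function lies in $W^{1,2}(\mathbb R)$ exactly when $\varphi_+<k\pi<\varphi_-$. This gives (6).

If v is nonconstant, then v′ is a nonzero element of the kernel, so $\varphi_+<\varphi_-$. If v is constant, then $\varphi_+=\varphi_-$. In both cases (1) shows that the basis (6) has μ(v) elements. In both cases we also have $p_k(-\infty)\le p_k(+\infty)$ for every k.

*Surjectivity.* Given $f\in L^2(\mathbb R)$, solve $L_kc=f$ by

$$c(s)=\int_{s_0}^s\exp\Big(-\int_r^s p_k\Big)f(r)\,dr .$$

Take s₀ = −∞ if both limits of $p_k$ are positive, s₀ = +∞ if both are negative, and s₀ = 0 in the remaining case $p_k(-\infty)<0<p_k(+\infty)$. In each case the exponential factor is at most $Ce^{-\delta|s-r|}$ for some C, δ > 0. So $c\in L^2$, and then $c'=f-p_kc\in L^2$.

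For all but finitely many k, the function $p_k$ has constant sign and $|k|\le|p_k|\le4|k|$. The identity $\int cf=\int p_kc^2$ then gives $|k|\,\|c\|\le\|f\|$, and hence $\|c'\|\le5\|f\|$. So the solutions for the separate Fourier modes sum to an element of the domain. ∎

### Strips of index one are lunes

Suppose μ(v) = 1. Exactly one integer k satisfies $\varphi_+<k\pi<\varphi_-$, and therefore $|\varphi_\pm-k\pi|<\pi$. Since v′ lies in the kernel, Lemma 5 gives

$$v'(z)=c\,e^{h(z)-k\pi z},\qquad c\in\mathbb R\setminus\{0\}. \tag{7}$$

Thus v′ has no zeros, and v is an orientation-preserving immersion of 𝕊, including its boundary. It remains to show that the two ends are convex corners.

By (5) and (7), as s → −∞ the argument of v′(s+it) converges uniformly to a constant plus $(\varphi_--k\pi)t$. So on a half-strip Q = {s ≤ −T}, with T large, v′ takes values in an open sector V with vertex 0 and angle less than π. Since Q and V are convex, for z₁ ≠ z₂ in Q and z ∈ Q we have

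$$\frac{v(z_2)-v(z_1)}{z_2-z_1}=\int_0^1v'\big(z_1+r(z_2-z_1)\big)\,dr\in V,\qquad v(z)-x=\int_{-\infty}^0v'(z+r)\,dr\in V .$$

(The first formula is the Noshiro–Warschawski univalence argument.) As 0 ∉ V, the map v embeds the closed disc Q ∪ {−∞}. Its image is a closed Jordan domain whose boundary near x consists of one ray of a and one ray of b. Near x the image therefore fills either one quadrant or three. It lies in $x+\overline V$, so it fills one.

The same argument applies at +∞. Hence the compactified strip is a bigon with two convex corners, that is, a lune from x to y.

### The correspondence is bijective

*Injectivity.* Suppose two strips of index one give the same lune. They then differ by a homeomorphism of the compactified strip that fixes both ends. This homeomorphism is holomorphic in the interior, because both strips are locally biholomorphic there. So it is a real translation.

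*Surjectivity.* Let u be a lune from x to y. Extend u to an immersion of an open disc containing 𝔻, pull back J, and uniformise this disc. Then 𝔻 becomes a closed Jordan domain in ℂ with two smooth sides.

The Riemann mapping theorem gives a homeomorphism ψ from the compactified strip onto 𝔻, with ψ(±∞) = ±1, that is holomorphic for the pulled-back structure and smooth on 𝕊. The map v = u∘ψ has the same finite area as u. So it is a strip from x to y, and it represents the lune u.

Compute μ(v) in the trivialisation given by du. The boundary lines are then the tangent lines of 𝔻 itself: θ₀ = 0, and θ₁ decreases from π/2 to −π/2. By (1), μ(v) = 1.

Together with Lemma 5, this proves **(C)** and completes the proof of the theorem. ∎

## 6. Two remarks

**Geometric intersection number.** If α and β intersect minimally within their isotopy classes, any two lifts meet at most once [FM, Proposition 1.7 and Lemma 1.8]. So (4) and (B) show that dim HF(α,β) is the geometric intersection number.

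**Integer coefficients.** Orient α, and give a lune the sign +1 or −1 according to whether its α-side follows that orientation. In Lemma 3, the product of the two signs is −1 for a pair of type a and +1 for a pair of type b. So ∂² = 0 over ℤ. The proof of Lemma 4 then gives rank ∂ = ⌊n/2⌋ over every field. Hence the integral homology is free, with rank given by (4), and (A) and (B) also hold over ℤ.

## References

[A] M. Abouzaid, *On the Fukaya categories of higher genus surfaces*, Adv. Math. 217 (2008), 1192–1235.

[AB] H. Azam and C. Blanchet, *Fukaya category of surfaces and mapping class group action*, arXiv:1903.11928.

[dS] V. de Silva, *Products in the symplectic Floer homology of Lagrangian intersections*, thesis, Oxford, 1998.

[E] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[F] A. Floer, *Morse theory for Lagrangian intersections*, J. Differential Geom. 28 (1988), 513–547.

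[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[G] F. D. Gakhov, *Boundary Value Problems*, Pergamon, 1966.

[HHK] M. Hedden, C. Herald and P. Kirk, *The pillowcase and traceless representations of knot groups II: a Lagrangian-Floer theory in the pillowcase*, arXiv:1501.00028.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

[R] J. Rasmussen, *Floer homology and knot complements*, arXiv:math/0306378.

[RS] J. Robbin and D. Salamon, *Asymptotic behaviour of holomorphic strips*, Ann. Inst. H. Poincaré Anal. Non Linéaire 18 (2001), 573–612.

[S] P. Seidel, *Fukaya Categories and Picard–Lefschetz Theory*, European Mathematical Society, 2008.

[SRS] V. de Silva, J. Robbin and D. Salamon, *Combinatorial Floer homology*, Mem. Amer. Math. Soc. 230 (2014), no. 1080; arXiv:1205.0533.
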